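\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\rnkp}{\mathrm{rnk}^+_P}
\newcommand{\rnk}{\mathrm{rnk}}
\newcommand{\I}{\mathcal I}
\newcommand{\Lv}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ind}{\mathbf 1}

\title{Two-stage covers and the nonnegative rank\\ of sparse log-linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
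The number of latent classes needed to reproduce a log-linear model is the nonnegative PARAFAC rank of its probability tensor. Johndrow, Bhattacharya and Dunson bounded this rank by covering the nonzero interactions with levels of the variables. We introduce a two-stage covering bound that is never larger than theirs and can be exponentially smaller. For every weakly hierarchical support, the new bound is at most an absolute constant power of the largest rank that occurs, whatever the number of variables and levels. For $p$ variables and almost every choice of parameters, it is at most the power $O(\log p/\log\log p)$ of the actual rank, and no bound depending only on the support can improve this order. The proofs combine a container algorithm, minimax duality and an information-theoretic lower bound.
\end{abstract}

\section{Introduction}
A large contingency table is usually simplified in one of two ways. A log-linear model sets most interactions to zero, while a latent class model makes the variables independent given a hidden label with few values. We study how many values the label needs in order to reproduce a log-linear model with a given set of nonzero interactions.

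Write $V=\{1,\ldots,p\}$ for the variables, $\I_j=\{1,\ldots,d_j\}$ for the levels of variable $j$, where $d_j\ge2$, and $\I_J=\prod_{j\in J}\I_j$ for $J\subset V$. A distribution $\pi$ on $\I_V$ is a nonnegative $p$-way tensor. The least number of classes in a latent class representation of $\pi$ is its nonnegative PARAFAC rank $\rnkp(\pi)$ \cite{DX,LC}.

The closest earlier work is that of Johndrow, Bhattacharya and Dunson \cite{JBD}. For a weakly hierarchical model, they choose sets of levels $H_j\subset\I_j$ meeting every nonzero interaction and prove $\rnkp(\pi)\le\prod_j(|H_j|+1)$, together with a refinement recalled in Section \ref{sec:background}. To our knowledge this has remained the best general bound. Lower bounds are known in special settings. Mont\'ufar \cite{Mon} studied mixtures of product distributions through the support sets in the closure of an exponential family. He found the maximal rank $d^{p-1}$ of the saturated model with $d$ levels per variable, for prime powers $d$, and gave lower bounds for binary $k$-interaction models. Hein, Eisert and Briegel \cite{HEB} bounded the complex rank of graph states by matrix ranks from below and vertex covers from above. Wang and Yuan \cite{WY} compute the nonnegative rank of an individual tensor from a supplied decomposition. None of these results determines the order of the rank for a general support.

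We show that the bound of \cite{JBD} can be exponentially larger than the rank, and that one additional stage removes this defect. We first partition the table into blocks, and then choose the sets $H_j$ separately in each block. The main result is a converse: for every weakly hierarchical support, the logarithm of the two-stage bound agrees, up to an absolute constant factor, with the logarithm of the largest rank. We also determine, to the exact order, how far the logarithm of the rank can fall below this value on a set of parameters of positive measure.

Section \ref{sec:background} fixes notation. Section \ref{sec:main} states the main results, with examples and an outline of the argument. Section \ref{sec:additional} gives consequences and sharper estimates for fixed $p$, and Section \ref{sec:conclusion} records what remains open.

\section{Notation and background}\label{sec:background}
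\subsection{Log-linear models}
We use the corner parametrization, with level $1$ as the baseline. Let $\Lv_j=\I_j\setminus\{1\}$, and regard $\Lv_1,\ldots,\Lv_p$ as disjoint sets. A \emph{pattern} is a subset of $\bigcup_j\Lv_j$ with at most one element in each $\Lv_j$. We identify a cell with the pattern of its nonbaseline levels, so the $j$th coordinate $u_j$ of a pattern $u$ is $1$ when $u\cap\Lv_j=\emptyset$.

A \emph{support} is a set $S$ of nonempty patterns. For $\theta\in\mathbb R^S$, put
\[
\pi_\theta(y)\ \propto\ \exp\Big(\sum_{v\in S,\ v\subset y}\theta_v\Big),\qquad y\in\I_V .
\]
The parameters with support exactly $S$ form the set $\Theta_S=(\mathbb R\setminus\{0\})^S$. As in \cite{JBD}, $S$ is \emph{weakly hierarchical} if it contains every nonempty subset of each of its members.

Two nonbaseline levels form an \emph{edge} if some member of $S$ contains both. For weakly hierarchical $S$, the edges are the two-way interactions. Let $N(a)$ be the set of neighbors of a level $a$; it is empty for a baseline level.

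\subsection{Tensor ranks}
For a nonnegative tensor $T$, $\rnkp(T)$ is the least $r$ such that $T=\sum_{h=1}^r\bigotimes_j\lambda_h^{(j)}$ with nonnegative vectors $\lambda^{(j)}_h$, called arms. Allowing real arms gives the ordinary rank $\rnk(T)$. Neither rank increases when we delete levels or multiply entrywise by a positive rank-one tensor. The best bound on the nonnegative rank that depends only on the support is
\[
R(S)=\max_{\theta\in\Theta_S}\rnkp(\pi_\theta).
\]
The nonnegative tensors with $\rnkp\le r$ form a closed set \cite{LC}. Hence $\rnkp(\pi_\theta)\le R(S)$ for all $\theta\in\mathbb R^S$, with equality on a nonempty open set.

A \emph{cut} is a partition $V=K\sqcup J$. The corresponding \emph{unfolding} of a tensor is the matrix with rows $\I_K$ and columns $\I_J$. Let $\rho(S)$ be the largest rank of an unfolding of any $\pi_\theta$, $\theta\in\mathbb R^S$. Minors are analytic in $\theta$, so
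\begin{equation}\label{eq:generic}
\rho(S)\le\rnk(\pi_\theta)\le\rnkp(\pi_\theta)\le R(S)\quad\text{for Lebesgue almost every }\theta.
\end{equation}

Let $\mathscr H$ consist of the tuples $H=(H_1,\ldots,H_p)$, $H_j\subset\I_j$, that contain an end of every edge. Put $W_l=\{j\ne l:|H_j|=d_j-1\}$. The main theorem of \cite{JBD} (Theorem 3.2 of the arXiv version) states that, for weakly hierarchical $S$,
\begin{equation}\label{eq:jbd}
R(S)\le\beta_1(S):=\min_{H\in\mathscr H}\ \min_{l\in V}\Big\{\prod_{j\in V}(|H_j|+1)-\prod_{j\in W_l}(|H_j|+1)\prod_{j\notin W_l}|H_j|\Big\},
\end{equation}
where variables without interactions are omitted from $V$.

\section{Main results: Two-stage covers and tensor rank}\label{sec:main}
\subsection{The largest rank for a given support}
A \emph{box} is a nonempty set $A=\prod_jA_j$ with sides $A_j\subset\I_j$. An edge is \emph{live} in $A$ if its ends lie in sides $A_j$ and $A_k$ with $|A_j|,|A_k|\ge2$. Let $\mathscr H(A)$ consist of the tuples $H$, with $H_j\subset A_j$, that contain an end of every live edge. A \emph{product partition} of $\I_V$ is the partition into boxes obtained from a partition of each $\I_j$.

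\begin{definition}
The \emph{two-stage covering number} of $S$ is
\[
\beta(S)=\min_{\mathcal P}\ \sum_{A\in\mathcal P}\ \min_{H\in\mathscr H(A)}\ \prod_{j\in V}(|H_j|+1),
\]
where $\mathcal P$ ranges over the product partitions of $\I_V$.
\end{definition}

The proofs of the following results are in the Appendix.

\begin{theorem}\label{thm:main}
For every support $S$ and every $\theta\in\Theta_S$,
\[
\rnkp(\pi_\theta)\le\beta(S)\le\beta_1(S).
\]
There is an absolute constant $c>0$ such that, for all $p,d_1,\ldots,d_p$ and every weakly hierarchical $S$,
\begin{equation}\label{eq:main}
\beta(S)^{c}\le R(S)\le\beta(S).
\end{equation}
One may take $c=10^{-7}$.
\end{theorem}

No inequality like \eqref{eq:main} holds for $\beta_1$, as the next example shows.

\begin{example}\label{ex:star}
Fix $m\ge1$ and put $n=(m+1)^{p-1}$. Let every variable have $d=1+(p-1)n$ levels. Divide $\Lv_1$ into groups $G_2,\ldots,G_p$ of size $n$, and join every level in $G_j$ to the levels $2,\ldots,m+1$ of variable $j$. Let $S$ consist of these edges and their ends. Partition $\I_1$ into the groups, adding the baseline to one of them. Each block is then covered by $m$ levels of one variable, so
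\[
\beta(S)\le(p-1)(m+1),\qquad\text{whereas}\qquad\beta_1(S)\ge(m+1)^{p-1}.
\]
To check the second inequality, note that the expression in braces in \eqref{eq:jbd} is at least $\prod_{j\ne i}(|H_j|+1)$ for every $i\notin W_l$. If $W_l\ne\emptyset$, this is at least $d>n$. Otherwise $i$ is arbitrary. A cover has either $|H_j|\ge m$ for all $j\ge2$, in which case we take $i=1$, or $|H_1|\ge n$, in which case we take $i=2$.

For $m=1$, the bound falls from at least $2^{p-1}$ to at most $2(p-1)$.
\end{example}

The exponent $c$ in \eqref{eq:main} cannot be $1$, even for binary variables.

\begin{example}\label{ex:triangle}
Take $k$ disjoint triples of binary variables, with all two-way interactions inside each triple and no other interactions. A box without live edges has at most $2^k$ cells, so $\beta(S)=4^k$. The distribution of one triple has the form $A(y_1,y_2)B(y_1,y_3)C(y_2,y_3)$. Lowering one suitable entry of the positive $2\times2$ matrix $A$ produces a positive matrix $A'$ of rank one. The tensor $A'BC$ has nonnegative rank at most $2$, by conditioning on $y_3$, and $(A-A')BC$ has nonnegative rank at most $1$. Thus $R(S)\le3^k$.
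\end{example}

\begin{remark}
The lower bound in \eqref{eq:main} needs weak hierarchy. If the variables are binary and $S$ is a single $p$-way interaction, then $\beta(S)=2^{p-1}$. Conditioning on the first variable at its baseline, if there is one, gives $R(S)\le p+1$.
\end{remark}

\subsection{The rank for almost all parameters}
The nonnegative rank can take different values on different open subsets of $\Theta_S$. The next theorem limits this variation.

\begin{theorem}\label{thm:generic}
There is an absolute constant $C$ such that, for $p\ge3$, every weakly hierarchical $S$ and almost every $\theta\in\Theta_S$,
\[
\rnkp(\pi_\theta)\le\beta(S)\le\rho(S)^{C\log p/\log\log p}\le\rnkp(\pi_\theta)^{C\log p/\log\log p}.
\]
\end{theorem}

The order of the exponent is optimal for every bound that depends only on the support, since every such bound is at least $R(S)$.

\begin{theorem}\label{thm:sharp}
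There is an absolute constant $c'>0$ with the following property. For every sufficiently large $p$, there are a weakly hierarchical support $S$ on $p$ variables and a nonempty open set of $\theta\in\Theta_S$ on which
\[
R(S)\ge\rnkp(\pi_\theta)^{c'\log p/\log\log p}>1 .
\]
\end{theorem}

\subsection{Strategy of the proofs}
The proofs compare both $\beta(S)$ and $R(S)$ with a third quantity, which measures how much each variable can encode about the others.

\begin{definition}\label{def:psi}
A \emph{$k$-family} is a nonempty family $\F$ of patterns, closed under taking subsets, that admits an injection $\alpha:\F\to\I_k$ with $u\subset N(\alpha(u))$ for all $u\in\F$.

A \emph{tariff} assigns to each $j$ an integer $n_j\ge1$ and a set $H_j\subset\Lv_j$ with $|H_j|<n_j$. It gives a pattern $u$ the weight $\prod_{j:u_j\ne1}n_j^{-1}$. Let $Z_k\ge1$ be the largest total weight of a $k$-family whose members avoid $\bigcup_jH_j$. Define
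\[
\Psi(S)=\min_{\text{tariffs}}\ \sum_{j\in V}\log(n_jZ_j).
\]
\end{definition}

For weakly hierarchical $S$ we prove
\begin{equation}\label{eq:chain}
\log R(S)\le\log\beta(S)\le8\,\Psi(S),\qquad \Psi(S)\le10^6\log R(S).
\end{equation}
To bound $\beta$, we group the levels of each variable by a short fingerprint, which determines a small set containing their relevant neighbors. This is the idea of the container method \cite{KW,BMS,ST}.

For the lower bound, minimax duality gives each variable a random pattern. These patterns have total entropy at least a constant multiple of $\Psi$, and they overload no level. As in \cite{Mon}, we then pass to a tensor on the boundary of the model. We treat the latent class as a random variable and bound its entropy, following the use of common information in \cite{Wyn,BJLP}. The latent class must either fix many variables or reveal which variables point to a given level. This dichotomy was suggested by the work of Braverman and Oshman \cite{BO} on broadcast communication.

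\section{Further rank results}\label{sec:additional}
\subsection{Consequences of the main theorems}
Theorem \ref{thm:main} identifies the sparse log-linear models that always have latent class representations of polynomial size.

\begin{corollary}
Let $S_n$ be weakly hierarchical supports, on tables of arbitrary dimensions. All distributions with support $S_n$ are mixtures of $n^{O(1)}$ product distributions if and only if $\beta(S_n)=n^{O(1)}$.
\end{corollary}

In general, a nonnegative $n\times n$ matrix can have rank $n^{o(1)}$ and nonnegative rank $n^{1-o(1)}$ \cite{KSZ}. Theorem \ref{thm:generic} and \eqref{eq:generic} restrict this gap for log-linear models.

\begin{corollary}
For $p\ge3$, weakly hierarchical $S$ and almost every $\theta\in\Theta_S$,
\[
\rnkp(\pi_\theta)\le\rnk(\pi_\theta)^{C\log p/\log\log p}.
\]
\end{corollary}

\subsection{A fixed number of variables}
When $p$ is fixed and the numbers of levels grow, much better exponents are available. Let $\beta^*(S)$ be the least number of parts in a partition of $\I_V$ into boxes without live edges. The proof of Theorem \ref{thm:main} shows that $R(S)\le\beta^*(S)\le\beta(S)$.

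\begin{proposition}\label{prop:fixed}
For weakly hierarchical $S$, with $\rho=\rho(S)$,
\[
\beta^*(S)\le\big(75\log_2(4\rho)\big)^{\binom p2}\rho^2 .
\]
Thus, for fixed $p$ and almost every $\theta$, we have $\beta^*(S)^{1/2-o(1)}\le\rnkp(\pi_\theta)\le\beta^*(S)$ as $\beta^*(S)\to\infty$.
\end{proposition}

For the usual hierarchical models, in which an interaction is present at all nonbaseline levels or at none, we obtain the largest rank up to a factor depending only on $p$.

\begin{proposition}\label{prop:hier}
Let $G$ be a graph on $V$. Suppose that $S$ is weakly hierarchical, and that $a\in\Lv_j$ and $b\in\Lv_k$ form an edge exactly when $jk$ is an edge of $G$. Then
\[
2^{-p}\beta(S)\le R(S)\le\beta(S)=\min_{Q}\prod_{j\in Q}d_j,
\]
where $Q$ ranges over the vertex covers of $G$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}
For weakly hierarchical supports, two stages of conditioning account for the largest nonnegative rank up to a constant power. Further stages, or latent classes that overlap, can save only such a power in the worst case. We have not found an exact formula for $R(S)$, and the constant in Theorem \ref{thm:main} is not optimized. Its best value lies between $10^{-7}$ and $\log3/\log4$, by Example \ref{ex:triangle}.

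\appendix
\section{Proofs and auxiliary results}
We drop $S$ from $R,\rho,\beta$ and $\Psi$. Logarithms are natural unless a base is shown. We write $\Ent$ for Shannon entropy and $I$ for mutual information. Except in Lemma \ref{lem:container} and the first assertion of Theorem \ref{thm:main}, $S$ is weakly hierarchical.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:limit}
Let $V=K\sqcup J$. For $k\in K$, let $\F_k$ be a $k$-family, and let $\F_k^J$ consist of its members that use only variables in $J$. Define a $p$-way tensor by
\[
T\big((u_k)_{k\in K},y\big)=\prod_{k\in K}\ind(u_k\subset y),\qquad u_k\in\F_k^J,\quad y\in\I_J .
\]
Then $\rnkp(T)\le R$, and at most $\rho$ distinct patterns have the form $\bigcup_{k\in K}u_k$ with $u_k\in\F_k^J$.
\end{lemma}

\begin{proof}
Let $\alpha_k$ be the injection for $\F_k$. For nonempty $u\in\F_k^J$ and $a=\alpha_k(u)$, set $\theta_{\{a\}}=-\tau|u|$ and $\theta_{\{a,b\}}=\tau$ for $b\in u$. These patterns belong to $S$ by weak hierarchy. Set all other parameters to zero. On the levels $\alpha_k(\F_k^J)$, the tensor $\pi_\theta$ is proportional to $\exp(-\tau\sum_k|u_k\setminus y|)$, which tends to $T$ as $\tau\to\infty$. So $\rnkp(T)\le R$, and the unfolding of $T$ along $(K,J)$ has rank at most $\rho$. Its rows include $y\mapsto\ind(v\subset y)$ for each pattern $v=\bigcup_ku_k$, and these functions are linearly independent for distinct $v$.
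\end{proof}

\begin{lemma}\label{lem:container}
For every support, $\log\beta\le8\Psi$.
\end{lemma}

\begin{proof}
Fix a tariff, put $c_j=n_jZ_j$, and relabel the variables so that $c_1\ge\cdots\ge c_p\ge1$. Use the smaller weights $w(u)=\prod_{j:u_j\ne1}c_j^{-1}$. Fix $k$. For $a\in\I_k$, let
\[
N^+(a)=N(a)\cap\bigcup_{j>k}(\Lv_j\setminus H_j).
\]

\emph{Step 1: singleton classes.} Call a pattern \emph{heavy} if $w(u)\ge c_k^{-2}$. Assign the empty pattern to the baseline of $k$. Go through the other heavy patterns in order of increasing size, and assign $u$ to an unused level $a$ with $u\subset N^+(a)$ whenever one exists. Let $\F$ be the family of assigned patterns. If $u$ was assigned to $a$, then $a$ was available for each nonempty proper subset of $u$. So $\F$ is closed under subsets and is a $k$-family avoiding $\bigcup_jH_j$. Hence $\sum_{u\in\F}w(u)\le c_k$ and $|\F|\le c_k^3$.

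Each level that received a nonempty pattern becomes a singleton class. For every other level $a$, all heavy patterns contained in $N^+(a)$ belong to $\F$.

\emph{Step 2: fingerprints.} For a pattern $u$ on the variables before $j$, let $D_j(u)$ be the sum of $w(v)$ over the patterns $v$ on $j,\ldots,p$ with $u\cup v\in\F$. Then $D_j(u)\ge1$ for $u\in\F$, and
\begin{equation}\label{eq:rec}
D_j(u)=D_{j+1}(u)+c_j^{-1}\sum_{b\in\Lv_j}D_{j+1}(u\cup\{b\}).
\end{equation}
Take a level $a$ not classified in Step 1. Starting from $u=\emptyset$, process $j=k+1,\ldots,p$, maintaining
\[
u\in\F,\qquad u\subset N^+(a),\qquad D_j(u)\le c_kw(u).
\]
These conditions give $w(u)\ge c_k^{-1}$. Since $c_j\le c_k$, the pattern $u\cup\{b\}$ is heavy, and so lies in $\F$, for every $b\in N^+(a)\cap\Lv_j$.

If all such $b$ satisfy $D_{j+1}(u\cup\{b\})\ge D_{j+1}(u)/c_j$, put $u'=u$. Otherwise put $u'=u\cup\{b\}$, for the $b\in N^+(a)\cap\Lv_j$ that minimizes $D_{j+1}(u\cup\{b\})$. In both cases $u'$ satisfies the three conditions at $j+1$, and
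\[
C_j=\{b\in\Lv_j:D_{j+1}(u\cup\{b\})\ge D_{j+1}(u')/c_j\}
\]
contains $N^+(a)\cap\Lv_j$. As $D_{j+1}(u)\ge D_{j+1}(u')$, \eqref{eq:rec} gives $D_j(u)\ge(1+|C_j|/c_j^2)D_{j+1}(u')$. Replace $u$ by $u'$ and continue. Multiplying these inequalities yields
\begin{equation}\label{eq:cont}
\prod_{j>k}(1+|C_j|/c_j^2)\le c_k .
\end{equation}
Call the final $u$ the \emph{fingerprint} of $a$. It determines all the sets $C_j$. Fingerprints belong to $\F$ and have weight at least $c_k^{-1}$, so there are at most $c_k^2$ of them. Group the remaining levels by fingerprint. This partitions $\I_k$ into at most $c_k^3-1+c_k^2\le c_k^5$ classes.

\emph{Step 3: covers.} Do this for every $k$, and let $A$ be a block of the product partition. Let $C_j^k$ be the sets attached to $A_k$, taken to be empty if $j\le k$ or if $A_k$ comes from Step 1. A live edge between variables $k<j$ has its second end in $H_j\cup C_j^k$. So the sets $A_j\cap(H_j\cup\bigcup_kC_j^k)$ form a member of $\mathscr H(A)$. Since $1+|H_j|\le c_j$, \eqref{eq:cont} bounds its cost by
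\[
\prod_j\Big(c_j+\sum_k|C_j^k|\Big)\le\prod_j\Big(c_j^2\prod_k(1+|C_j^k|/c_j^2)\Big)\le\prod_jc_j^3 .
\]
There are at most $\prod_jc_j^5$ blocks, so $\beta\le\prod_jc_j^8$.
\end{proof}

The next lemma produces the random patterns used in the lower bounds. Consider finitely valued random pairs $(\omega_k,U_k)$, $k\in V$, where $\omega_k$ determines a $k$-family $\F_k$ and $U_k\in\F_k$. The \emph{history} of $k$ before $j$ is $X_{kj}=(\omega_k,U_{k1},\ldots,U_{k,j-1})$. For $b\in\Lv_j$, write
\[
P_{kb}=\Pr(U_{kj}=b\mid X_{kj}),\qquad \ell_{kb}=-\log P_{kb}.
\]
Note that $P_{kb}=0$ for $b\in\Lv_k$. A \emph{mark} $M_{kb}\in\{0,1\}$ is a function of $X_{kj}$. Given marks, put
\[
\lambda_b=\sum_k\E[M_{kb}P_{kb}],\qquad E_b=\sum_k\E[M_{kb}P_{kb}\ell_{kb}].
\]
Throughout, a product with a zero probability or a zero mark as a factor is zero.

\begin{lemma}\label{lem:dual}
There are independent pairs $(\omega_k,U_k)$, marks $M_{kb}$, and numbers $t_j\ge\log2$ and $s_b\ge0$ with the following properties. If $M_{kb}=1$ then $0<P_{kb}\le1/2$. For every $j$ we have $\sum_{b\in\Lv_j}s_b=1/2$, and every $b\in\Lv_j$ satisfies
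\begin{equation}\label{eq:loads}
s_b\le e^{-t_j},\qquad \lambda_b\le s_b/8,\qquad E_b\le t_js_b/16 .
\end{equation}
Finally, $\sum_bE_b\ge\Psi/768$.
\end{lemma}

\begin{proof}
\emph{Step 1: the response to a tariff.} Given a tariff, take for each $k$ a family attaining $Z_k$, and draw $U_k$ from it with probability proportional to weight. Deleting $b\in\Lv_j$ from a member gives a member of $n_j$ times the weight. So $P_{kb}\le\min(1/2,1/n_j)$, and $P_{kb}=0$ for $b\in H_j$. Every value of $U_k$ has probability at most $1/Z_k$. By the chain rule, the inequality $-x\log x\le1-x$ for the baseline terms, and $\ell_{kb}\ge\log 2$,
\begin{equation}\label{eq:gibbs}
\log Z_k\le\Ent(U_k)\le\sum_b\E[P_{kb}(\ell_{kb}+1)]\le3\sum_b\E[P_{kb}\ell_{kb}].
\end{equation}
Call this tuple of families and distributions the \emph{response} to the tariff. For a response and an integer $n\ge1$, let
\[
e_b(n)=\sum_k\E\big[P_{kb}\ell_{kb}\ind(P_{kb}\le1/n)\big].
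\]

\emph{Step 2: a finite game.} Let $d=\max_jd_j$. The minimizer chooses a tariff with all $n_j\le d$. The maximizer chooses the response to some tariff with all entries at most $d^4$. The payoff is
\[
\sum_j\Big(\log n_j+\sum_{b\in\Lv_j\setminus H_j}e_b(n_j)\Big).
\]
Given a random tariff for the minimizer, define
\[
n_j^*=\lfloor\exp(4\E\log n_j)\rfloor,\qquad H_j^*=\{b:\Pr(b\in H_j)>1/2\}.
\]
Concavity of $\log(1+x)$ on $[0,|H_j^*|]$ gives
\[
\tfrac12\log(1+|H_j^*|)\le\E\log(1+|H_j\cap H_j^*|)\le\E\log n_j .
\]
Hence $(n^*,H^*)$ is a tariff. By Markov's inequality, $\Pr(n_j>n_j^*)\le1/4$. So for $b\notin H_j^*$, the event $\{b\notin H_j,\ n_j\le n_j^*\}$ has probability at least $1/4$. By \eqref{eq:gibbs}, the response to $(n^*,H^*)$ has expected payoff at least
\[
\tfrac14\sum_j\log n_j^*+\tfrac1{12}\sum_k\log Z_k^*\ge\Psi/12 .
\]
The minimax theorem now gives a random response whose expected payoff is at least $\Psi/12$ against every choice of the minimizer. Each $e_b(n)$ is a sum over $k$, so we may draw the components of the response independently for different $k$ without changing its mean $\bar e_b(n)$. Thus $\sum_j\Phi_j\ge\Psi/12$, where
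\[
\Phi_j=\min_{n\le d,\ H\subset\Lv_j,\ |H|<n}\Big(\log n+\sum_{b\in\Lv_j\setminus H}\bar e_b(n)\Big)\le\log d_j .
\]

\emph{Step 3: thinning.} Put $m_j=\lfloor e^{\Phi_j/2}\rfloor$ and $t_j=\log(2m_j)$, so that $\Phi_j\le2t_j$. We claim that
\[
\sum_{b\in\Lv_j}\min\Big(\bar e_b(m_j),\frac{\Phi_j}{2m_j}\Big)\ge\frac{\Phi_j}2 .
\]
This is clear if at least $m_j$ levels have $\bar e_b(m_j)>\Phi_j/(2m_j)$. Otherwise, take those levels as $H$, with $n=m_j$, in the definition of $\Phi_j$. We can therefore choose $s_b\in[0,1/(2m_j)]$, summing to $1/2$ over $\Lv_j$, with $\Phi_js_b\le\bar e_b(m_j)$. If $\Phi_j=0$, equal values will do.

Let $\omega_k$ consist of the $k$th component of the response and an independent coin for each level $b$. The coin for $b\in\Lv_j$ succeeds with probability $\Phi_js_b/(32\bar e_b(m_j))$, where $0/0=0$. Set $M_{kb}=1$ if the coin succeeds and $0<P_{kb}\le1/m_j$. Then $E_b=\Phi_js_b/32\le t_js_b/16$, and $\sum_bE_b=\sum_j\Phi_j/64\ge\Psi/768$. When $M_{kb}=1$ we have $\ell_{kb}\ge\max(\log m_j,\log2)\ge t_j/2$. Hence $\lambda_b\le2E_b/t_j\le s_b/8$.
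\end{proof}

Fix the objects of Lemma \ref{lem:dual}. Put $\Lambda_b=\log(1/\lambda_b)$ and
\[
Q_b=\sum_k\E\big[M_{kb}P_{kb}\min(\ell_{kb},\Lambda_b)\big],
\]
so that $Q_b=E_b=0$ if $\lambda_b=0$.

\begin{lemma}\label{lem:unfold}
$\sum_bQ_b\le56\log\rho$.
\end{lemma}

\begin{proof}
Draw a uniformly random cut $(K,J)$, independent of everything else. Let $\omega$ consist of the cut and all $\omega_k$. Say that $k$ \emph{fires} at $j$ if $U_{kj}=b$ for some $b\in\Lv_j$ with $M_{kb}=1$. For $j\in J$, put $Y_j=U_{kj}$ if $k$ is the only member of $K$ that fires at $j$. In all other cases put $Y_j=1$.

The pattern $Y$ is a union of members of the families $\F_k^J$, $k\in K$. Given $\omega$, it therefore takes at most $\rho$ values, by Lemma \ref{lem:limit}. Let $\mathcal G_j$ be generated by the cut and all histories before $j$. Then
\[
\log\rho\ge\Ent(Y\mid\omega)\ge\sum_j\Ent(Y_j\mid\mathcal G_j).
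\]
Fix $k\ne j$ and $b\in\Lv_j$. Consider the event that $k\in K$, $j\in J$, no $k'\ne k$ fires at $j$, and $\sum_{k'\ne k}M_{k'b}P_{k'b}\le4\lambda_b$. It is independent of $(\omega_k,U_k)$. By \eqref{eq:loads} and Markov's inequality, its probability is at least $\frac14(1-\frac1{16}-\frac14)\ge\frac18$.

If this event occurs and $k$ fires with $U_{kj}=b$, then $Y_j=b$ and $\Pr(Y_j=b\mid\mathcal G_j)\le P_{kb}+4\lambda_b$. For fixed $j$, these joint events are disjoint for different $(k,b)$. Hence
\[
\Ent(Y_j\mid\mathcal G_j)\ge\frac18\sum_k\sum_{b\in\Lv_j}\E\Big[M_{kb}P_{kb}\log\frac1{P_{kb}+4\lambda_b}\Big].
\]
When $M_{kb}=1$ we have $P_{kb}+4\lambda_b\le\min(3/4,5e^{-z})$, where $z=\min(\ell_{kb},\Lambda_b)$. So the logarithm is at least $\max(\log\frac43,\,z-\log5)\ge z/7$.
\end{proof}

Unfoldings do not account for the terms in which $\ell_{kb}$ is much larger than $\Lambda_b$. The last lemma uses nonnegativity to control them. Let
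\[
F_{kb}=M_{kb}\,\ind\big(\ell_{kb}\ge16\log(1/s_b)\big),\qquad E'=\sum_{k,b}\E[F_{kb}P_{kb}\ell_{kb}].
\]

\begin{lemma}\label{lem:info}
$E'\le88\log R$.
\end{lemma}

\begin{proof}
If $F_{kb}=1$ and $b\in\Lv_j$, then
\begin{equation}\label{eq:faint}
\ell_{kb}\ge16t_j>11,\qquad P_{kb}/s_b\le e^{-15\ell_{kb}/16}.
\end{equation}
In particular, $f_{kb}:=F_{kb}\ell_{kb}P_{kb}/s_b$ lies in $[0,1]$.

\emph{Step 1: a new coupling.} Let $Y$ be a random cell with independent coordinates and $\Pr(Y_j=b)=s_b$ for $b\in\Lv_j$. Draw the $\omega_k$ independently of one another and of $Y$. We generate the $U_{kj}$ for $j=1,\ldots,p$ in turn, with fresh randomness for each $(k,j)$. The quantities $P_{kb},\ell_{kb},F_{kb},f_{kb}$ remain the same functions of the history as before. At stage $j$, put
\[
B_b=\sum_k\E[f_{kb}\mid Y_{<j}]\quad(b\in\Lv_j),\qquad O_{kj}=\{b\in\Lv_j:F_{kb}=1,\ B_b\le t_j\}.
\]
By \eqref{eq:faint}, $\sum_{b\in O_{kj}}P_{kb}\le\sum_{b\in\Lv_j}s_b=1/2$. Let $q_{kj}=P_{kb}/s_b$ if $Y_j=b\in O_{kj}$, and let $q_{kj}=0$ if $Y_j\notin O_{kj}$. With probability $q_{kj}$, variable $k$ \emph{copies} at $j$, meaning that we set $U_{kj}=Y_j$. Otherwise we draw $U_{kj}$ from its original conditional law given $X_{kj}$, conditioned further to lie outside $O_{kj}$.

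Given $X_{kj}$ and $Y_{<j}$, a level $b\in O_{kj}$ is copied with probability $s_b\cdot P_{kb}/s_b=P_{kb}$. Consequently,
\begin{equation}\label{eq:law}
\text{given $(X_{kj},Y_{<j})$, the coordinate $U_{kj}$ has its original law given $X_{kj}$.}
\end{equation}
So each pair $(\omega_k,U_k)$ keeps its original law. The pairs are now conditionally independent given $Y$. Also, $Y_{\ge j}$ is independent of $Y_{<j}$ and the histories before $j$, taken jointly.

\emph{Step 2: the cutoff $B_b\le t_j$ loses little.} By \eqref{eq:faint} and the cutoff,
\begin{equation}\label{eq:read}
\sum_k\E[q_{kj}\mid Y_{\le j}]\le1/16 .
\end{equation}
We deduce a variance inequality in the spirit of the bounds for read-$k$ families in \cite{GLSS}. For any functions $g_k$ of $(\omega_k,U_k)$,
\begin{equation}\label{eq:var}
\Var\Big(\sum_k\E[g_k\mid Y]\Big)\le\frac18\sum_k\Var(g_k).
\end{equation}
To prove it, let $\gamma_{kj}(a)$ be the mean of $g_k$ under the original law, given $X_{kj}$ and $U_{kj}=a$. Let $\bar\gamma_{kj}$ be the average of $\gamma_{kj}$ under the original conditional law of $U_{kj}$, conditioned to lie outside $O_{kj}$. By \eqref{eq:law} at the later stages, $\E[g_k\mid Y_{\le j}]=\E[\gamma_{kj}(U_{kj})\mid Y_{\le j}]$. Thus the martingale $G_j=\sum_k\E[g_k\mid Y_{\le j}]$ satisfies
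\[
G_j=\sum_k\E[\bar\gamma_{kj}\mid Y_{<j}]+\sum_k\E\big[q_{kj}(\gamma_{kj}(Y_j)-\bar\gamma_{kj})\mid Y_{\le j}\big].
\]
The first sum does not depend on $Y_j$. By Cauchy--Schwarz and \eqref{eq:read},
\[
\E\Var(G_j\mid Y_{<j})\le\frac1{16}\sum_k\E\big[q_{kj}(\gamma_{kj}(Y_j)-\bar\gamma_{kj})^2\big]
=\frac1{16}\sum_k\E\sum_{b\in O_{kj}}P_{kb}(\gamma_{kj}(b)-\bar\gamma_{kj})^2 .
\]
The variance of a function $\gamma$ under a law $P$ is the sum of $P(a)P(b)(\gamma(a)-\gamma(b))^2$ over unordered pairs. Keep only the pairs with $b\in O_{kj}$ and $a\notin O_{kj}$, and recall that the complement of $O_{kj}$ has mass at least $1/2$. Jensen's inequality then bounds the innermost sum above by $2\Var(\gamma_{kj}(U_{kj})\mid X_{kj})$. The expectations of these conditional variances sum over $j$ to at most $\Var(g_k)$. This proves \eqref{eq:var}.

Taking $g_k=f_{kb}\in[0,1]$ gives $\Var(B_b)\le\E B_b/8$. For $s_b>0$ we also have $\E B_b\le E_b/s_b\le t_j/16$. Therefore
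\[
\E[B_b\ind(B_b>t_j)]\le\frac{\E B_b^2}{t_j}\le\Big(\frac1{16}+\frac1{8\log2}\Big)\E B_b\le\frac12\E B_b .
\]
Let $L_{kj}=\ell_{kY_j}$ if $k$ copies at $j$, and $L_{kj}=0$ otherwise. On $\{Y_j=b\}$, the sum $\sum_k\E[L_{kj}\mid Y]$ equals $B_b\ind(B_b\le t_j)$. Since $\sum_bs_b\E B_b=E'$, we obtain
\begin{equation}\label{eq:L}
\sum_k\E[L_{kj}\mid Y]\le t_j,\qquad\sum_{k,j}\E L_{kj}\ge E'/2 .
\end{equation}

\emph{Step 3: the latent class.} Draw an independent uniform cut $(K,J)$, and let $\omega$ consist of the cut and all $\omega_k$. Put
\[
\tilde L_{kj}=L_{kj}\ind(k\in K,\ j\in J),\qquad\mu_j=\sum_k\E\tilde L_{kj},\qquad\mu=\sum_j\mu_j\ge E'/8 .
\]
For each $\omega$, write the tensor of Lemma \ref{lem:limit} as a sum of at most $R$ nonnegative rank-one tensors $T_h$. Let $Y_J$ be the part of the pattern $Y$ on $J$. The tensor equals $1$ at the cell $((U_k\cap Y_J)_{k\in K},Y_J)$. Draw $W=h$ with probability equal to the value of $T_h$ at this cell. The $U_k$ are independent given $(\omega,Y)$. Since each $T_h$ factorizes, they remain independent given $(\omega,Y,W)$.

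Let $J_h$ be the set of $j\in J$ for which the $j$th arm of $T_h$ is supported on a single nonbaseline level. If $\tilde L_{kj}>0$ then $j\in J_W$: otherwise, changing the $j$th coordinate of the cell would give a cell where $T_W>0$ and $T=0$. As $Y$ is independent of $\omega$, \eqref{eq:loads} gives $\Pr(W=h\mid\omega)\le\exp(-\sum_{j\in J_h}t_j)$. Hence
\begin{equation}\label{eq:fixed}
\sum_jt_j\Pr(j\in J_W)\le\Ent(W\mid\omega)\le\log R .
\end{equation}
Independence of the $U_k$ given $(\omega,Y)$ and the chain rule give
\begin{equation}\label{eq:mi}
\sum_{k,j}I(U_{kj};W\mid\omega,Y,X_{kj})=\sum_kI(U_k;W\mid\omega,Y)\le\log R .
\end{equation}

\emph{Step 4: copies that $W$ exposes.} Copying is the event $U_{kj}\in O_{kj}$. It has probability $q_{kj}$ given $(\omega,Y,X_{kj})$. Let $q'_{kj}$ be its probability given $W$ as well. Call $(k,j)$ \emph{exposed} if $q_{kj}>0$ and $q'_{kj}\ge e^{-\ell/2}$, where $\ell=\ell_{kY_j}$. In that case, by \eqref{eq:faint}, the Kullback--Leibler divergence of Bernoulli$(q'_{kj})$ from Bernoulli$(q_{kj})$ is at least
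\[
q'_{kj}\log(q'_{kj}/q_{kj})-q'_{kj}\ge q'_{kj}(7\ell/16-1)\ge q'_{kj}\ell/4 .
\]
By data processing and \eqref{eq:mi},
\begin{equation}\label{eq:exposed}
\sum_{k,j}\E\big[\tilde L_{kj}\ind((k,j)\text{ is exposed})\big]\le4\log R .
\end{equation}

\emph{Step 5: the remaining copies.} Let
\[
\xi_{kj}=\tilde L_{kj}\ind((k,j)\text{ is not exposed}),\qquad x_{kj}=\E[\xi_{kj}\mid\omega,Y,W],\qquad x_j=\sum_kx_{kj}.
\]
Then $x_{kj}\le\sup_{\ell>0}\ell e^{-\ell/2}\le1$, and $x_j=0$ unless $j\in J_W$. Given $(\omega,Y,W)$, the variable $\xi_{kj}$ is a function of $U_k$. So for $k\ne k'$, the conditional independence given $(\omega,Y,W)$, and then that given $Y$, yield
\[
\E[x_{kj}x_{k'j}]=\E[\xi_{kj}\xi_{k'j}]\le\E[\tilde L_{kj}L_{k'j}]=\E\big[\E(\tilde L_{kj}\mid Y)\,\E(L_{k'j}\mid Y)\big].
\]
Summing and using \eqref{eq:L}, we get $\E x_j^2\le(1+t_j)\mu_j\le3t_j\mu_j$. Two applications of Cauchy--Schwarz, with \eqref{eq:fixed}, give
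\[
\sum_j\E x_j\le\sum_j\sqrt{3t_j\mu_j\Pr(j\in J_W)}\le\sqrt{3\mu\log R}\le\frac\mu2+\frac32\log R .
\]
Adding \eqref{eq:exposed} shows that $\mu\le11\log R$. Hence $E'\le8\mu\le88\log R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
On a box without live edges, each function $\ind(v\subset y)$ with $v\in S$ depends on at most one coordinate. So $\pi_\theta$ has nonnegative rank one there. Given a box $A$ and $H\in\mathscr H(A)$, split each $A_j$ into the singletons of $H_j$ and the remainder. This divides $A$ into at most $\prod_j(|H_j|+1)$ boxes without live edges; it is the partition of \cite{JBD}, applied inside $A$. Therefore $R\le\beta^*\le\beta$.

To compare with \eqref{eq:jbd}, fix $H\in\mathscr H$ and $l$. Split each $\I_j$ with $j\ne l$ into the singletons of $H_j$ and the remainder, and leave $\I_l$ whole. Counting empty remainders as parts, there are $\prod_{j\ne l}(|H_j|+1)$ blocks. In each, $H_l$ covers the live edges, at cost $|H_l|+1$. At least $\prod_{j\in W_l}(|H_j|+1)\prod_{j\notin W_l,\,j\ne l}|H_j|$ of the blocks have singleton sides for all $j\ne l$, and these cost only $1$. The total is at most the expression in \eqref{eq:jbd}, so $\beta\le\beta_1$.

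Now let $S$ be weakly hierarchical. If $M_{kb}=1$ and $F_{kb}=0$, then $\ell_{kb}<16\log(1/s_b)\le16\Lambda_b$. Lemmas \ref{lem:dual}, \ref{lem:unfold} and \ref{lem:info}, with $\rho\le R$, give
\[
\frac{\Psi}{768}\le\sum_bE_b\le16\sum_bQ_b+E'\le984\log R .
\]
With Lemma \ref{lem:container}, this proves \eqref{eq:chain} and hence \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:generic}}
By \eqref{eq:generic} and Lemmas \ref{lem:container}, \ref{lem:dual} and \ref{lem:unfold}, it suffices to show that $E_b=O(\log p/\log\log p)\,Q_b$ whenever $\lambda_b>0$. We always have $Q_b\ge\lambda_b\log2$, and $E_b\le1$ by \eqref{eq:loads}. If $\lambda_b\ge(\log p)^{-1/2}$, then $E_b\le2\sqrt{\log p}\,Q_b$, which is enough.

Otherwise $\Lambda_b>\frac12\log\log p$. The terms with $\ell_{kb}\le2(\Lambda_b+\log p)$ contribute at most $(2+2\log p/\Lambda_b)Q_b$ to $E_b$. In every other term, $P_{kb}\ell_{kb}\le\sqrt{P_{kb}}\le\lambda_b/p$, so these terms contribute at most $\lambda_b\le2Q_b$ in total. Thus $E_b\le(4+4\log p/\log\log p)Q_b$. \qed

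\subsection{Proof of Theorem \ref{thm:sharp}}
Let $n$ be the largest integer with $n+m\le p$, where $m=\lceil n\log n\rceil$. Then $\log n\sim\log p$. Use $n$ variables $x_k\in\{0,\ldots,m\}$ and $m$ binary variables $z_i\in\{0,1\}$, writing the baseline as $0$ in this proof. Join the level $x_k=i$ to the level $z_i=1$ for all $k$ and all $i\ge1$. Let $S$ consist of these edges and their ends. Any remaining variables have no interactions.

\emph{The largest rank.} Consider any tariff. If at least half of the binary variables have $n_j\ge2$, it costs at least $(m/2)\log2$. Otherwise at least half have $n_j=1$ and $H_j=\emptyset$. Their singleton patterns, with the empty pattern, form a $k$-family for each $x_k$, and the tariff costs at least $n\log(m/2)$. So $\Psi\ge\frac13n\log n$ for large $n$, and \eqref{eq:chain} gives $\log R=\Omega(n\log n)$.

\emph{Weak interactions.} Let all two-way parameters lie in $(0,\varepsilon)$. The rank is then greater than one. Main effects do not change the rank, so it suffices to consider
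\[
\phi(x,z)=\prod_{k:\,x_k\ne0}(1+\eta_{k,x_k}z_{x_k}),\qquad0<\eta_{k,i}<e^\varepsilon-1 .
\]
As a multilinear polynomial in $z$, it has degree at most $n$. By M\"obius inversion,
\[
\phi(x,z)=1+\sum_{1\le|B|\le n}\ \sum_{B'\subset B}(-1)^{|B\setminus B'|}\big(\phi(x,\ind_{B'})-1\big)\prod_{i\in B}z_i ,
\]
where $B$ ranges over subsets of $\{1,\ldots,m\}$. The identity $\prod_k(1+a_k)-1=\sum_ka_k\prod_{i<k}(1+a_i)$ writes each $\phi(x,\ind_{B'})-1$ as a sum of $n$ nonnegative tensors of rank at most one. Hence $\phi=1+\sum_{h=1}^r\pm T_h$, where $r\le n(2em/n)^n$ and each $T_h$ is nonnegative of rank at most one. For small $\varepsilon$, all entries of all $T_h$ are at most $1/r$.

Write $rT_h=\prod_ja_j$, where $a_j$ is a $[0,1]$-valued function of the $j$th variable. The identity $1-\prod_ja_j=\sum_j(1-a_j)\prod_{i<j}a_i$ shows that $1/r-T_h$ has nonnegative rank at most $p$. The same bound is trivial for $1/r+T_h$. Since $\phi=\sum_h(1/r\pm T_h)$, we have on this open set
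\[
\log\rnkp(\pi_\theta)\le\log(pr)=O(n\log\log n).
\]
Comparing the two estimates proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:fixed}}
Use only the two-way parameters. For a box $A$, let $f(A)$ be the average, over all $2^p$ cuts, of the generic rank of the unfolding of $\pi_\theta$ restricted to $A$. Then $1\le f(A)\le\rho$. The function $f$ is increasing, and subadditive when one side is split. If a side is a singleton, then neither its value nor its position in the cut affects the rank.

Fix $A$ and $j\ne k$, and let $F\ge f(A)$. For $T\subset A_k$, let $g(T)$ be the value of $f$ after replacing $A_j$ by a singleton and $A_k$ by $T$, with $g(\emptyset)=0$. If the sets $T_b\subset N(b)\cap A_k$, $b\in A_j$, are disjoint, then
\begin{equation}\label{eq:super}
\sum_bg(T_b)\le2F .
\end{equation}
Indeed, add $\tau$ to $\theta_{\{a,b\}}$ for $a\in T_b$, divide the unnormalized tensor by $e^\tau$, and let $\tau\to\infty$. For each cut separating $j$ from $k$, the limit is block diagonal, with one block for each nonempty $\{b\}\times T_b$. Half of all cuts separate $j$ from $k$, and the average rank of that block over these cuts is $g(T_b)$.

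Suppose that $B\subset A_j$ can be matched into $A_k$ along edges, and let $m=|B|\ge1$. By \eqref{eq:super}, singletons have $1\le g\le2F/m$. Go through the $b\in B$ in turn. Add unused neighbors of $b$ in $A_k$ to $T_b$ until $g(T_b)>4F/m$ or none remain. Then $g(T_b)\le6F/m$ for all $b$. By \eqref{eq:super}, the set $B'=\{b:g(T_b)>4F/m\}$ has fewer than $m/2$ elements.

Every neighbor in $A_k$ of $B\setminus B'$ lies in some $T_{b'}$. Divide $(B\setminus B')\times A_k$ into at most $m^2$ sets $\{b\}\times T_{b'}$ and one remaining rectangle, leaving the other sides unchanged. None of these boxes has a live edge between $j$ and $k$, and their values of $f^2$ sum to at most $37F^2$. Repeat with $B'$. After at most $\log_2(4F)$ rounds, all of $B\times A_k$ has been divided.

By K\"onig's theorem, the edges between $A_j$ and $A_k$ have a vertex cover $B_j\cup B_k$ with $B_j$ matched into $A_k$ and $B_k$ matched into $A_j\setminus B_j$. Take $F=f(A)$. Apply the procedure to $B_j\times A_k$ and, with the roles exchanged, to $(A_j\setminus B_j)\times B_k$. The remaining box has no edge between $j$ and $k$. We have removed all live edges between these variables while multiplying $\sum f^2$ by at most $75\log_2(4\rho)$. Treat all pairs of variables in turn and use $f\ge1$. \qed

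\subsection{Proof of Proposition \ref{prop:hier}}
A box has no live edge exactly when its nonsingleton sides form an independent set of $G$. Counting cells gives $\beta\ge\min_Q\prod_{j\in Q}d_j$, and conditioning on the variables of $Q$ gives equality.

For the lower bound on $R$ we use a limit of large parameters, as in the study of tropical ranks \cite{DSS}. Call a function \emph{additive} on a set $D$ of cells if it agrees there with a sum of functions of single variables. Let $\mathcal M$ be the span of the functions $\ind(v\subset y)$, where $v$ is an edge. For each $D$, the members of $\mathcal M$ that are additive on $D$ form a subspace. Choose $\phi\in\mathcal M$ outside those of these finitely many subspaces that are proper.

For each $\tau>0$, write $e^{\tau\phi}$ as a sum of $R$ nonnegative tensors $T_h$ of rank at most one, and assign each cell to a largest term. Along a sequence $\tau\to\infty$, the resulting partition $D_1,\ldots,D_R$ is constant. On $D_h$, the function $\phi$ is within $\tau^{-1}\log R$ of the additive function $\tau^{-1}\log T_h$. So $\phi$ is additive on $D_h$. By the choice of $\phi$, every member of $\mathcal M$ is additive there.

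Consequently, if a pattern $v$ contains an edge, then on $D_h$ the function $\ind(v\subset y)$ is a linear combination of such functions for patterns of smaller size. Thus the patterns containing no edge span all functions on $D_h$. With $J$ ranging over the independent sets of $G$,
\[
|D_h|\le\sum_J\prod_{j\in J}(d_j-1)\le2^p\max_J\prod_{j\in J}d_j=2^p|\I_V|/\beta .
\]
Summing over $h$ gives $R\ge2^{-p}\beta$. \qed

\begin{thebibliography}{99}
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.
\bibitem{BJLP} G. Braun, R. Jain, T. Lee and S. Pokutta. Information-theoretic approximations of the nonnegative rank. \emph{Comput. Complexity} 26 (2017), 147--197.
\bibitem{BO} M. Braverman and R. Oshman. On information complexity in the broadcast model. In \emph{Proc. ACM Symposium on Principles of Distributed Computing}, 2015.
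\bibitem{DSS} M. Develin, F. Santos and B. Sturmfels. On the rank of a tropical matrix. In \emph{Combinatorial and Computational Geometry}, MSRI Publ. 52 (2005), 213--242.
\bibitem{DX} D. B. Dunson and C. Xing. Nonparametric Bayes modeling of multivariate categorical data. \emph{J. Amer. Statist. Assoc.} 104 (2009), 1042--1051.
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47 (2015), 99--108.
\bibitem{HEB} M. Hein, J. Eisert and H. J. Briegel. Multiparty entanglement in graph states. \emph{Phys. Rev. A} 69 (2004), 062311.
\bibitem{JBD} J. E. Johndrow, A. Bhattacharya and D. B. Dunson. Tensor decompositions and sparse log-linear models. \emph{Ann. Statist.} 45 (2017), 1--38. arXiv:1404.0396.
\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.
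\bibitem{KSZ} M. Kwan, L. Sauermann and Y. Zhao. Extension complexity of low-dimensional polytopes. arXiv:2006.08836.
\bibitem{LC} L.-H. Lim and P. Comon. Nonnegative approximations of nonnegative tensors. \emph{J. Chemometrics} 23 (2009), 432--441.
\bibitem{Mon} G. F. Mont\'ufar. Mixture decompositions of exponential families using a decomposition of their sample spaces. \emph{Kybernetika} 49 (2013). arXiv:1008.0204.
\bibitem{ST} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.} 201 (2015), 925--992.
\bibitem{WY} H. Wang and M. Yuan. Structure and exact certification of nonnegative tensor decompositions. arXiv:2610.32787, 2026.
\bibitem{Wyn} A. D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21 (1975), 163--179.
\end{thebibliography}

\end{document}
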